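# Local Optima and Computational Hardness in Model Selection for Support Vector Machine Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Gold and Sollich found numerically that the standard criteria for tuning a Support Vector Machine (SVM) have multiple local optima, and that those of the exact Bayesian evidence are the least harmful. We determine how severe this problem can be for a radial basis function kernel with one length scale per input. First, we construct data sets with $d$ inputs and $n=O(d)$ examples that have $2^{\Omega(d)}$ separate basins in hyperparameter space. These basins are common to the exact evidence, its Laplace approximations, the span estimate and the generalized approximate cross-validation error (GACV). The exact evidence also has exponentially many local maxima whose test performance is arbitrarily close to chance. Second, we prove that for every $\delta>0$ it is NP-hard to distinguish a maximal evidence of at least $\exp(-n^\delta)$ from one of at most $2^{-(1-\delta)n}$. Coin tossing achieves $2^{-n}$, so this gap is essentially the largest possible. Optimal gaps are also obtained for the GACV and the span estimate. For the exact evidence and the GACV no hyperparameter is restricted; the other criteria require a bound on the kernel amplitude. Finally, when test predictions use kernel values of finite precision, we show that no other criterion can avoid these difficulties.

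## 1 Introduction

The performance of an SVM classifier depends on its hyperparameters: the slack penalty $C$ and the parameters of the kernel. When every input has its own length scale, there are too many for a grid search. One then applies local optimization to a model selection criterion, typically an estimate of the test error or the Bayesian evidence.

Gold and Sollich [1] compared such criteria on five benchmark data sets. Their main finding was that all of them have multiple local optima. Those of the exact evidence gave lower and less variable test errors, which they tentatively attributed to the absence of approximations. They left open the search for a criterion that is both cheap and reliable.

This paper has two aims. The first is to replace the numerical observation by a theorem on the number, separation and quality of the local optima. The second is to decide whether a better optimizer, or a better criterion, could overcome them. We show that in the worst case no polynomial-time method improves appreciably on ignoring the data, under standard complexity assumptions. This is so even when nearly perfect hyperparameters exist.

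Sec. 2 fixes notation for SVMs and their probabilistic interpretation. Sec. 3 defines the criteria and reviews what is known about optimizing them. In Sec. 4 we introduce a family of data sets on which all the criteria can be bounded at once. Sec. 5 applies these bounds to prove hardness (Theorem 1), to count local optima (Theorem 2) and to treat arbitrary criteria. Sec. 6 summarizes the results and their limitations.

## 2 SVM classification

We use the formulation of [1], with the offset absorbed into the kernel. There are $n$ training examples $(x_i,y_i)$, with $x_i\in\mathbb R^d$ and $y_i=\pm1$. The kernel is

$$
K=k_0R+k_{\rm off},\qquad R(x,x')=e^{-\|x-x'\|_w^2},\qquad \|x-x'\|_w^2=\sum_a w_a(x^a-x'^a)^2 .
$$

The *weight* $w_a=1/(2l_a^2)$ encodes the length scale $l_a$. The hyperparameters are $\lambda=(C,k_0,k_{\rm off},w)$, with $C,k_0>0$ and $k_{\rm off},w_a\ge0$. Standardizing the inputs only reparametrizes $w$.

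Linear and quadratic slack penalties correspond to $p=1$ and $p=2$ in the loss $\ell_p(z)=\max(0,1-z)^p/p$. The optimal value of the SVM problem is

$$
J=\min_\theta\Big[\tfrac12\|\theta\|_K^2+C\sum_i\ell_p(y_i\theta(x_i))\Big]
=\max_\alpha\Big[\sum_i\alpha_i-\tfrac12\sum_{i,j}\alpha_i\alpha_jy_iy_jK_{ij}-\frac{p-1}{2C}\sum_i\alpha_i^2\Big].\tag{1}
$$

Here $\|\cdot\|_K$ is the feature space norm. The maximum is over $\alpha_i\ge0$, with $\alpha_i\le C$ in addition for $p=1$. If the maximizer is not unique, any choice is allowed below. The solution is $\theta^*(x)=\sum_iy_i\alpha_iK(x,x_i)$, with margins $z_i=y_i\theta^*(x_i)$.

For $p=1$ the optimality conditions say that $\alpha_i>0$ implies $z_i\le1$, and that $z_i<1$ implies $\alpha_i=C$. For $p=2$ they say that $\alpha_i=C\max(0,1-z_i)$. In both cases $\sum_i\alpha_i=\|\theta^*\|_K^2+pC\sum_i\ell_p(z_i)$. It follows that

$$
\sum_i\alpha_i\le 2J,\qquad \sum_i\alpha_i\le Cn,\tag{2}
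$$

where for $p=2$ the second bound uses $J\le Cn/2$.

In Sollich's probabilistic interpretation [2], $\theta$ has a zero-mean Gaussian process prior with covariance $K$. The likelihood is

$$
Q(y|\theta)=\kappa(C)e^{-C\ell_p(y\theta)},\qquad 1/\kappa(C)=\max_z\big[e^{-C\ell_p(z)}+e^{-C\ell_p(-z)}\big].
$$

Thus $Q(+1|\theta)$ is nondecreasing in $\theta$, and $Q(+1|\theta)+Q(-1|\theta)\le1$. Taking $z=1$ for a lower bound, and noting that one of $\pm z$ is nonpositive for an upper bound, gives

$$
1+e^{-2C}\le 1/\kappa(C)\le1+e^{-C/2}.\tag{3}
$$

## 3 Model selection criteria

### 3.1 Test error and its estimates

For $p=1$, Wahba's GACV [3] is

$$
\epsilon_{\rm gacv}=\frac1n\sum_i\big[\ell_1(z_i)+\alpha_iK_{ii}\,\chi(z_i)\big],
$$

where $\chi(z)$ equals $2$ for $z<-1$, $1$ for $|z|\le1$ and $0$ for $z>1$.

For $p=2$ we take the span estimate of Chapelle et al. [4], in the smoothed form optimized in [1]:

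$$
\epsilon_{\rm span}=\frac1n\sum_is(\alpha_iS_i^2-1),\qquad
S_i^2=\min_\mu\Big[\mu^{\rm T}(K+I/C)\mu+\eta\sum_{j\ne i}\mu_j^2/\alpha_j\Big].
$$

Here $s(u)=1/(1+e^{-c_1u})$, and $c_1>0$ and $\eta\ge0$ are fixed. The vector $\mu$ is indexed by the support vectors and has $\mu_i=-1$. For other examples $\alpha_iS_i^2=0$. The estimate is therefore never below $s(-1)$.

We measure actual performance in two ways. The test hinge loss $\epsilon_{\rm hinge}$ is the average of $\ell_1(y\theta^*(x))$ over the test distribution. The test error $\epsilon$ is the misclassification probability **when each test kernel value $K(x,x_i)$ carries an independent rounding error, uniform on $[-2^{-n}k_0,2^{-n}k_0]$**. We need this convention because our argument does not control the sign of exponentially small outputs. It is used only for $\epsilon$. Training, $\epsilon_{\rm hinge}$ and all selection criteria are in exact arithmetic.

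### 3.2 The evidence and its approximations

The evidence and its normalized logarithm are

$$
Z=\Big\langle\prod_iQ(y_i|\theta(x_i))\Big\rangle,\qquad E=\frac1n\ln Z,
$$

where the average is over the prior. Both are continuous in $\lambda$. The Laplace approximations of [1,2] have the common form

$$
E_{\rm L}=\ln\kappa(C)-\frac Jn-\frac1{2n}\ln\det(I+DK),\tag{4}
$$

with $D$ diagonal and nonnegative. For $p=1$, $D_{ii}=2\pi[\alpha_i(C-\alpha_i)/C]^2$. For $p=2$, $D_{ii}=C\exp(-a_0C/\alpha_i)$, with a smoothing constant $a_0>0$ and $D_{ii}=0$ if $\alpha_i=0$.

Maximizing $E_{\rm L}$ is meaningful only if $k_0$ is bounded. To see this, take distinct inputs and any positive weights, so that the matrix $R$ is invertible. Then $J\le y^{\rm T}R^{-1}y/(2k_0)$, and (2) gives $\alpha_i=O(1/k_0)$. Hence $DK\to0$ and $E_{\rm L}\to\ln\kappa(C)$ as $k_0\to\infty$. Letting $C\to\infty$, one approaches the ideal value $0$ whatever the length scales and labels.

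### 3.3 Optimizing the criteria

Multimodal Gaussian process likelihoods have been reported at least since Warnes and Ripley [5]. Stephenson et al. [6] showed that the cross-validation loss of ridge regression need not be quasiconvex, and asked how many local optima there can be and how bad they are.

The closest analysis for many length scales is by Ruan, Liu and Jordan [7]. For a kernel ridge objective, they exhibit bad stationary points with the Gaussian kernel. They also show that the Laplace kernel removes these for additive and certain hierarchical signals. Tang, Muthyala and Paulson [8] study flat directions of the marginal likelihood. Exponentially many local minima are known for a different problem, the training of a single neuron [9].

On the computational side, finding a smallest sufficient set of inputs is NP-hard [10]. That problem has an explicit sparsity objective, which the criteria above lack. Likelihood maximization is also NP-hard for determinantal point processes [11]. We know of no earlier hardness result or exponential count of optima for the criteria considered here.

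To state our results we use two sets of benchmarks. We call $\lambda$ *$\zeta$-perfect* if it satisfies every bound in the middle column below, and *$\delta$-uninformative* if it satisfies every bound in the last column. Quantities defined for both penalties must satisfy the bounds for both.

| Quantity | $\zeta$-perfect | $\delta$-uninformative |
|---|---|---|
| $-E$ | $\le\zeta$ | $\ge(1-\delta)\ln2$ |
| $\epsilon_{\rm gacv}$ | $\le\zeta$ | $\ge1-\delta$ |
| $\epsilon_{\rm span}$ | $\le s(-1)+\zeta$ | $\ge(1-\delta)/2$, if $Ck_0\le2^n$ |
| $-E_{\rm L}$ | $\le\zeta$ | $\ge(1-\delta)/(8\max\{1,k_0\})$ |
| $\epsilon_{\rm hinge}$ | $\le\zeta$ | $\ge1-\delta$, if $Ck_0\le2^n$ |
| $\epsilon$ | $=0$ | $\ge(1-\delta)/2$ |

On every data set, the limit $C\to0$ gives $-E\to\ln2$, $\epsilon_{\rm gacv}\to1$, $\epsilon_{\rm span}\to1/2$ and $\epsilon_{\rm hinge}\to1$. Except for $E_{\rm L}$, the last column thus describes essentially the performance obtained by ignoring the data.

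## 4 Analytical methods

Throughout, $n$ is assumed to exceed a sufficiently large constant, which may depend on $c_1$.

### 4.1 Twin data sets

Our data consist of close pairs of points with opposite labels. An input that separates the members of a pair also scatters the other pairs, so the choice of weights involves a conflict.

There are $r$ *blocks*, each containing a copy of a finite set $F$ of *sites*. A subset $F_0\subset F$ of size $|F|/q$ is used for training. For each block $j$ we specify a nonempty set $T_j$ of inputs and, for every input $a$, a map $h_{ja}:F\to\{0,\dots,H-1\}$. Site $f$ of block $j$ carries two *twins*, with labels $y=\pm1$ and coordinates

$$
x^a(j,f,y)=jH+h_{ja}(f)+\sigma y\,\mathbf 1[a\in T_j],\qquad \sigma=\frac{\tau^2}{8d},\quad\tau=2^{-3n}.\tag{5}
$$

The test distribution is uniform on this *population*. The training set consists of both twins at all sites of $F_0$ in all blocks, so $n=2r|F_0|$.

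Given $w$, let $W_j=\max_{a\in T_j}w_a$. Call block $j$ *dead* if, for any two distinct sites $f,f'$, some input with $w_a\ge W_j$ has $h_{ja}(f)\ne h_{ja}(f')$. Otherwise call it *live*. Let $\phi(w)$ be the fraction of live blocks. This depends only on the ordering of the weights, which will let us treat all their magnitudes at once.

Let $x_\pm$ be twins in a dead block $j$, and let $x$ be any other member of the population. The squared distance between the twins is at most $2\sigma dW_j=\tau^2W_j/4$. The point $x$ differs from each twin by at least $1-2\sigma\ge1/2$ in some input of weight at least $W_j$. Within the block this follows from deadness, and between blocks every input differs by that much. Hence

$$
\|x_+-x_-\|_w\le\tau\min_\pm\|x-x_\pm\|_w.\tag{6}
$$

Write $u$ for the minimum on the right. The triangle inequality gives

$$
|R(x,x_+)-R(x,x_-)|\le e^{-u^2}-e^{-(1+\tau)^2u^2}\le(2\tau+\tau^2)u^2e^{-u^2}\le\tau.\tag{7}
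$$

Let $\rho=R(x_+,x_-)$. By (6), a dead pair is of one of two types:

* It is *fused* if $\|x_+-x_-\|_w^2\le\tau$. Then $1-\rho\le\tau$.
* Otherwise it is *isolated*. Then $1-\rho\ge\tau/2$, and $R(x,x_\pm)\le e^{-1/\tau}$ for every other point $x$.

### 4.2 Bounds for arbitrary hyperparameters

**Proposition 1.** *On a twin data set, every $\lambda$ is $(\phi(w)+2/q+2/n)$-uninformative. Moreover,*

$$
Z\le2^{\,1-(1-\phi(w))n}.\tag{8}
$$

*The bounds on $\epsilon$ and $\epsilon_{\rm hinge}$ remain true if the training set is replaced by any $n$ points of the population, with repetitions allowed.*

We prove this for each quantity in turn. There are $(1-\phi)n/2$ dead training pairs.

**Exact evidence.** Write $\theta=b+\sqrt{k_0}\,g$, where $g$ has covariance $R$ and $b$ is an independent Gaussian offset. Condition on $b$ and set $G(t)=Q(+1|b+\sqrt{k_0}\,t)$. This function is nondecreasing, with values in $[0,1]$.

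We bound the likelihood factors from live blocks by $1$. A dead pair contributes at most $G(g_+)[1-G(g_-)]$.

For a fused pair this factor is at most $\min(1,\frac14+\Delta)$, where $\Delta=|G(g_+)-G(g_-)|$. The variables $u=(g_++g_-)/2$ and $v=(g_+-g_-)/2$ are independent, and the density of $u$ is at most $\pi^{-1/2}$. Monotonicity gives $\int|G(u+v)-G(u-v)|\,du\le2|v|$. Since $2v$ has variance at most $2\tau$, we get $\langle\Delta\rangle\le\sqrt\tau$, however steep $G$ is. If there are $n_{\rm f}$ fused pairs, telescoping bounds the product of their factors by $4^{-n_{\rm f}}+\sum\Delta$.

Next let $R_1$ be the covariance matrix of $g$ on the $n_{\rm i}$ isolated pairs. Let $R_0$ retain only its $2\times2$ diagonal blocks. The eigenvalues of $R_0$ are at least $\tau/2$, and $\|R_1-R_0\|\le ne^{-1/\tau}$. Thus

$$
(1-\nu)R_0\preceq R_1\preceq(1+\nu)R_0,\qquad \nu=2ne^{-1/\tau}/\tau.
$$

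The density of $N(0,R_1)$ is therefore at most $[(1+\nu)/(1-\nu)]^{n/2}\le3/2$ times that of $N(0,(1+\nu)R_0)$.

Under the latter law the pairs are independent. Each pair has nonnegative correlation, so it can be written as $g_\pm=g_0+v_\pm$ with three independent Gaussians, the $v_\pm$ identically distributed. With $\bar G(g_0)=\langle G(g_0+v_+)\rangle_{v_+}$,

$$
\langle G(g_+)[1-G(g_-)]\rangle=\langle\bar G(1-\bar G)\rangle\le\tfrac14.\tag{9}
$$

All these bounds are uniform in $b$. Together they give $Z\le\frac32\,4^{-n_{\rm f}-n_{\rm i}}+\frac n2\sqrt\tau$. The last term is at most $2^{-n-1}$, which proves (8).

**GACV.** For a dead training pair, the expansion of $\theta^*$ and (7) give

$$
z_++z_-=\theta^*(x_+)-\theta^*(x_-)\le k_0(1-\rho)(\alpha_++\alpha_-)+\tau k_0\sum_i\alpha_i.\tag{10}
$$

Since $\chi(z_i)\ge1$ whenever $\alpha_i>0$, we have $n\epsilon_{\rm gacv}\ge\sum_i[\ell_1(z_i)+k_0\alpha_i]$. If $k_0\sum_i\alpha_i\ge n$, then $\epsilon_{\rm gacv}\ge1$. Otherwise (10) shows that each dead pair contributes at least $2-n\tau$ to the sum. In both cases $\epsilon_{\rm gacv}\ge1-\phi-1/n$.

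**Span estimate.** Put $\xi=n\tau Ck_0\le n4^{-n}$. For a dead pair put $P=k_0(1-\rho)+1/C$. The optimality conditions give $z_i+\alpha_i/C\ge1$. Adding these for the twins and using (10) and (2),

$$
P(\alpha_++\alpha_-)\ge2-\xi.
$$

We claim that $S_i^2\ge(1-\xi)P$ for either twin that is a support vector. Dropping the offset, the smoothing term and the restriction to support vectors can only lower the minimum. Hence $S_i^2\ge\min_{\mu_i=-1}\mu^{\rm T}(k_0R+I/C)\mu$.

For a fused pair this is at least $1/C\ge P/(1+\xi)$. For an isolated pair, set the entries of $R$ between the pair and all other points to zero. The resulting matrix $R'$ is positive semidefinite, and $\|R-R'\|\le n\tau$. Thus $k_0R+I/C\succeq k_0R'+(1-\xi)I/C$. The minimum is then at least $k_0(1-\rho^2)+(1-\xi)/C$, proving the claim.

The two arguments $\alpha_iS_i^2-1$ of the sigmoid consequently sum to at least $-3\xi$. We have $s(u)+s(-u)=1$ and $0\le s'\le c_1/4$. The pair therefore contributes at least $1-c_1\xi$, and $\epsilon_{\rm span}\ge(1-\phi-1/n)/2$.

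**Laplace evidence.** In the dual problem (1), take $\alpha_i=\bar\alpha=\frac12\min(C,1/k_0)$ on dead blocks and $\alpha_i=0$ elsewhere. The offset cancels between twins. By (7),

$$
\frac Jn\ge(1-\phi)\Big[\bar\alpha-\frac{\bar\alpha^2}2\Big(k_0(1+n\tau)+\frac1C\Big)\Big]\ge\frac{1-\phi}5\min(C,1/k_0).
$$

All three terms in (4) are nonpositive. For $C\ge1$ the bound on $J$ gives the result. For $C<1$, (3) gives $-\ln\kappa\ge\ln(1+e^{-2})>1/8$.

**Test performance.** Any $n$ training points touch at most a fraction $2/q$ of the population's pairs. Consider an untouched dead pair. By (7), the kernel values of its twins with any training point differ by at most $\tau k_0$.

For $Ck_0\le2^n$, (2) then gives $|\theta^*(x_+)-\theta^*(x_-)|\le n4^{-n}$. Their hinge losses therefore sum to at least $2-n4^{-n}$.

For any $\lambda$, the two vectors of rounded kernel values have distributions within total variation distance $n\tau2^{n}=n4^{-n}$. The twins' error probabilities therefore sum to at least $1-n4^{-n}$. Averaging over pairs completes the proof. ∎

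### 4.3 Bounds for selected hyperparameters

For a nonempty set $A$ of inputs, let $w_A$ have weight $n/\sigma^2$ on $A$ and $0$ elsewhere. A *cell* is a class of population points that agree on all inputs in $A$.

Each cell lies in one block $j$, and has a single label if $A$ meets $T_j$. Distinct cells differ by at least $2\sigma$ in some input of $A$, so their correlation is at most $e^{-4n}$. The correlation matrix $R_{\rm c}$ of the cells containing training points thus satisfies

$$
\tfrac12I\preceq R_{\rm c}\preceq2I.\tag{11}
$$

**Proposition 2.** *Suppose $A$ meets every $T_j$. Suppose also that there are at most $M=n/m$ cells, with $m\ge4$, and that each contains a training point. Then $\lambda_A=(m,1,0,w_A)$ is $(c\ln m/m)$-perfect, where $c$ depends only on $c_1$.*

*Proof.* If $y\theta\in[1,2]$ on every cell, the likelihood equals $\kappa^n$. By (11), the prior density on this unit cube is at least $(4\pi)^{-M/2}e^{-4M}$. With (3), this gives $-E\le e^{-m/2}+6/m$.

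Interpolating the cell labels gives $J\le\frac12y^{\rm T}R_{\rm c}^{-1}y\le M$. Hence $\sum_i\alpha_i\le2M$ and $\sum_i\ell_p(z_i)\le M/m$, so that $\epsilon_{\rm gacv}\le5/m$. Since $S_i^2\le1+1/C\le2$, we also get $\epsilon_{\rm span}\le s(-1)+c_1/m$.

In (4), $D_{ii}\le m^2$. The matrix $D^{1/2}KD^{1/2}$ thus has trace at most $m^2n$ and rank at most $M$. Concavity of the logarithm gives $\ln\det(I+DK)\le M\ln(1+m^3)$. Therefore

$$
-E_{\rm L}\le e^{-m/2}+\frac1m+\frac{\ln(1+m^3)}{2m}.
$$

Finally, cells have a single label, so $z_i\ge\alpha_i-2Me^{-4n}$. If $z_i<1-2/m$, the optimality conditions would give $\alpha_i\ge2$ and hence $z_i>1$, a contradiction. Every point that shares a cell with a training point thus has margin at least $1-2/m\ge1/2$. Rounding changes this by at most $2M2^{-n}<1/2$. Hence $\epsilon_{\rm hinge}\le2/m$ and $\epsilon=0$. ∎

The last argument also applies to $n$ independent draws from the population. A cell of probability $u$ is missed with probability $(1-u)^n$, and $u(1-u)^n\le1/n$. For such samples,

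$$
\langle\epsilon(\lambda_A)\rangle\le1/m.\tag{12}
$$

The zero values of $w_a$ and $k_{\rm off}$ are inessential. The bounds above can all be expressed through $Z$, $J$, $\det(I+m^2K)$ and $\theta^*$, which are continuous in $\lambda$. Sufficiently small positive values therefore work too.

## 5 Results

### 5.1 Hardness of model selection

We use the following consequence of the PCP theorem [12] and parallel repetition [13]. A *Label Cover* instance is a bipartite graph on $U\cup V$, with a map $\pi_{uv}:\{1,\dots,B\}\to\{1,\dots,B\}$ on each edge. An assignment $\omega$ of symbols to vertices satisfies the edge $uv$ if $\pi_{uv}(\omega_u)=\omega_v$. For every $\gamma>0$ there is a $B$ for which it is NP-hard to distinguish fully satisfiable instances from those where no assignment satisfies more than a fraction $\gamma$ of the edges.

**Theorem 1.** *Fix $0<\delta<1/4$. It is NP-hard to distinguish twin data sets for which*

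*(i) some $\lambda$ is $n^{\delta-1}$-perfect, from those for which*

*(ii) every $\lambda$ is $\delta$-uninformative.*

*In case (i), it is also NP-hard to find a $\lambda$ that is not $\delta$-uninformative.*

*Proof.* Put $L=\lceil4/\delta\rceil$ and $\gamma=\delta/(2L)$. Take a Label Cover instance with $r$ edges and no isolated vertices. Choose a prime $q$ between $q_0$ and $2q_0$, where $q_0$ is the maximum of $r$, $B+1$ and a sufficiently large constant. Regard the symbols as distinct elements of $\mathbb F_q$.

The inputs are the pairs $(u,b)$, with $u\in U$ and $b$ a symbol. The blocks are the edges, with $T_{uv}=\{u\}\times\{1,\dots,B\}$. The sites are the polynomials over $\mathbb F_q$ of degree less than $L$. Those of degree less than $L-1$ form $F_0$. Set $H=q$ and

$$
h_{uv,(u',b)}(f)=\begin{cases}f(\pi_{u'v}(b))&\text{if }u'v\text{ is an edge},\\0&\text{otherwise.}\end{cases}
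$$

Then $n=2rq^{L-1}$, and the coordinates (5) have $O(n)$ bits. The construction takes polynomial time.

Suppose $\omega$ satisfies every edge, and take $A=\{(u,\omega_u):u\in U\}$. In block $uv$, a cell is specified by the label $y$ and the single value $f(\omega_v)$. There are $2rq$ cells in all. Each contains a training point, since the constant polynomials belong to $F_0$. Proposition 2 applies with $m=q^{L-2}$. As $n\le2q^L$, we have $m\ge(n/2)^{1-\delta/2}$, and (i) follows.

Now take any instance and any $w$. For each $u$, let $\omega_u$ maximize $w_{(u,b)}$ over $b$. At each $v$, give a symbol $b'$ the score

$$
\max\{w_{(u',b)}:\ u'v\text{ is an edge},\ \pi_{u'v}(b)=b'\},
$$

omitting symbols for which this set is empty. List the $L$ symbols of highest score, or all of them if there are fewer. Let $\bar\phi(w)$ be the fraction of edges $uv$ for which $\pi_{uv}(\omega_u)$ is listed at $v$.

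The symbol $\pi_{uv}(\omega_u)$ has score at least $W_{uv}$. If it is not listed, then inputs of weight at least $W_{uv}$ reveal $f$ at $L$ distinct arguments. These values determine $f$, so the block is dead. Hence $\phi\le\bar\phi$.

Choosing each $\omega_v$ uniformly from its list satisfies at least a fraction $\bar\phi/L$ of the edges on average. If at most a fraction $\gamma$ can be satisfied, then $\bar\phi(w)\le\delta/2$ for every $w$. Since $2/q+2/n\le\delta/2$, Proposition 1 gives (ii).

Conversely, any $\lambda$ that is not $\delta$-uninformative has $\bar\phi(w)>\delta/2$. This can be checked by comparing weights, without evaluating any criterion. Finding such a $\lambda$ would therefore solve the Label Cover problem. ∎

In terms of the evidence itself, the two cases are

$$
\sup_\lambda Z\ge\exp(-n^\delta)\qquad\text{and}\qquad\sup_\lambda Z\le2^{-(1-\delta)n}.
$$

Since $\delta$ is arbitrary, it is NP-hard to approximate $\sup E$ within any additive constant below $\ln2$. It is also NP-hard to approximate $\inf(-\ln Z)$ within a factor $n^{1-\delta}$.

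Both statements are optimal. One always has $-\ln2\le\sup E\le0$. If both classes occur, (9) gives $Z\le1/4$, so the limit $C\to0$ already achieves a factor $n/2$. The additive gaps for the GACV and the span estimate are optimal in the same sense: they extend from the smallest possible value to the value at $C\to0$.

### 5.2 Number and quality of local optima

**Theorem 2.** *Fix $0<\delta<1/4$. There are $c_\delta>0$ and twin data sets with arbitrarily large $d$ and $n\le d/c_\delta$ having the following property. Hyperparameter space contains pairwise disjoint open sets, or basins, of which at least $2^{c_\delta d}$ are "good" and at least $2^{c_\delta d}$ are "bad", such that:*

*(a) Every boundary point of every basin is $\delta$-uninformative.*

*(b) Every good basin contains a $\delta$-perfect point.*

*(c) Every point of every bad basin is $\delta$-uninformative.*

*(d) Let the hyperparameters be confined to any sufficiently large compact box. For either penalty, every basin, good or bad, then contains a local maximum of the exact evidence with respect to all hyperparameters jointly.*

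In particular, every continuous path between two good basins passes through a point where the evidence is essentially that of coin tossing. The maxima in (d) may lie on a face of the box.

The proof first constructs a graph with many well separated independent sets, and then transfers this structure to hyperparameter space. The first step combines Gallager's argument for random parity checks [14] with the consistency graph of Feige et al. [15].

#### 5.2.1 Separated independent sets

Consider a graph whose vertices are partitioned into $r$ cliques. A *transversal* is an independent set that meets every clique. Given a threshold, call two independent sets *equivalent* if one can be turned into the other by adding and removing single vertices, staying independent and never falling below the threshold in size.

**Lemma.** *For every $0<\beta<1$ and all large $r$, there is such a graph with clique sizes bounded in terms of $\beta$ and with $2^r$ transversals that are pairwise inequivalent at threshold $\beta r$.*

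*Proof.* Let $H_2$ denote binary entropy. Choose $0<\gamma<1/4$ with $H_2(2\gamma)<\beta/8$, and integers $t\ge4/\beta$ and $k\ge1/(2\gamma)$. Take $N=2rt$ binary variables and $r$ bundles of $t$ parity checks. Each check requires the sum of $k$ variables to be even. All these variables are drawn independently and uniformly.

A vector with between $\gamma N$ and $2\gamma N$ ones passes a check with probability at most $(1+e^{-2\gamma k})/2<2^{-1/2}$. It passes at least $\beta r$ bundles with probability at most

$$
2^r2^{-t\beta r/2}\le2^{-\beta N/8}.
$$

There are at most $2^{H_2(2\gamma)N}$ such vectors. We can therefore fix the checks so that none of them passes $\beta r$ bundles or more.

The complete system has at least $2^{N/2}$ solutions. Greedy selection gives at least $2^{N/2-H_2(\gamma)N}\ge2^r$ solutions at pairwise Hamming distances above $\gamma N$.

Let $V_j$ consist of the variables in bundle $j$ and those numbered $2t(j-1)+1,\dots,2tj$. These sets cover all variables. The vertices of clique $j$ are the assignments to $V_j$ that pass bundle $j$. Join any two vertices that disagree on a variable. Each solution $c$ then gives a transversal $I_c$.

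For an independent set $I$, let $e(I)$ be the indicator vector of the variables on which some member of $I$ disagrees with $c$. If $I$ has a vertex in clique $j$, then on $V_j$ the vector $e(I)$ is the sum modulo 2 of that vertex and $c$. Thus $e(I)$ passes at least $|I|$ bundles.

Along a sequence from $I_c$ to another selected transversal, the number of ones in $e(I)$ goes from $0$ to above $\gamma N$. Each step changes it by at most $(k+2)t\le\gamma N$. At some stage it therefore lies between $\gamma N$ and $2\gamma N$, and there $|I|<\beta r$. ∎

#### 5.2.2 From independent sets to basins

Put $\phi_0=1/\lceil2/\delta\rceil$ and $\beta=\phi_0^2/4$, and take $r$ large with $\phi_0r$ an integer. The lemma supplies a graph $\Gamma_1$ with $r$ cliques and a graph $\Gamma_2$ with $\phi_0r$ cliques.

Join every vertex of $\Gamma_1$ to every vertex of $\Gamma_2$, and merge their $j$th cliques for $j\le\phi_0r$. The resulting graph has cliques $T_1,\dots,T_r$, of size at most a constant $B$. Every nonempty independent set lies within one of the two original graphs.

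At threshold $\beta r$ we thus obtain $2^r$ *good* equivalence classes, each containing a transversal of $\Gamma_1$. We also obtain $2^{\phi_0r}$ *bad* classes, each containing a transversal of $\Gamma_2$. Every set in a bad class has size at most $\phi_0r$.

The inputs of the data set are the vertices of the graph, and the $T_j$ are its cliques. For a large constant $q$, the sites are $F=\{0,\dots,q^2-1\}^B$. Those whose digit sum is divisible by $q$ form $F_0$.

Assign distinct digit positions to the vertices within each $T_j$. To obtain $h_{ja}(f)$, set to zero the digits belonging to vertices of $T_j$ that are not adjacent to $a$. Read the result as an integer in base $q^2$, so that $H=q^{2B}$. Then $r\le d\le Br$ and $n=2rq^{2B-1}=O(d)$.

For weights $w$, define the independent set

$$
I(w)=\{a:\ w_a>w_{a'}\text{ for every neighbour }a'\text{ of }a\}.
$$

Suppose $I(w)$ misses $T_j$, and let $a$ be a heaviest vertex of $T_j$. The map $h_{ja}$ reveals every digit except that of $a$. Some neighbour of $a$ has weight at least $w_a$ and reveals the remaining digit. Block $j$ is therefore dead. Hence

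$$
\phi(w)\le|I(w)|/r.\tag{13}
$$

For each equivalence class $\mathcal K$, define the basin $\Omega_{\mathcal K}=\{\lambda:I(w)\in\mathcal K\}$. A small change of $w$ can only enlarge $I(w)$, which preserves its class. The basins are thus open and disjoint.

A boundary point consequently belongs to no basin, and so has $|I(w)|<\beta r$. In a bad basin, $|I(w)|\le\phi_0r$. Proposition 1 and (13) now give (a) and (c), for large $q$.

Let $A$ be an independent set containing a vertex $a\in T_j$. No input of $A$ reveals the digit of $a$ in block $j$. This block therefore has at most $2q^{2B-2}$ cells. Each contains a training point, because the hidden digit can be chosen to adjust the sum.

For a transversal $A$ of $\Gamma_1$, Proposition 2 thus applies with $m=q$. Since $I(w_A)\supseteq A$, the point $\lambda_A$ lies in the basin of the class of $A$. This proves (b).

#### 5.2.3 Poor maxima of the exact evidence

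By (8) and (13), $E<-\ln2+\beta$ on the boundary of every basin. Each good basin contains a point above this level. We now show that each bad basin does too.

Let $A$ be a transversal of $\Gamma_2$. Take $w=w_A$, $C=\phi_0$, $k_0=q^{-2/3}$ and $k_{\rm off}=0$. The blocks met by $A$ contain a fraction $\phi_0$ of the training points, in at most $n/q$ cells. Shift the prior mean to the cell's label on these cells, and leave it at zero on the others. By (11), the relative entropy of the shifted law with respect to the prior is at most $n/(qk_0)$.

Under the shifted law, the average loss is at most $\sqrt{k_0}$ at a shifted point and at most $1/p+\sqrt{k_0}$ elsewhere. Jensen's inequality gives

$$
E\ge\ln\kappa(C)-\frac{C(1-\phi_0)}p-2q^{-1/3}.\tag{14}
$$

For $p=1$ one has $\ln\kappa=C-\ln(2\cosh C)\ge C-\ln2-C^2/2$.

For $p=2$, the function maximized in the definition of $\kappa$ equals $2e^{-C(1+z^2)/2}\cosh(Cz)$ for $|z|\le1$, and decreases in $|z|$ beyond. For $C\le1$ its maximum is at $z=0$, since $\cosh u\le e^{u^2/2}$. Thus $\ln\kappa=C/2-\ln2$.

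In both cases, (14) with $C=\phi_0$ gives $E\ge-\ln2+2\beta-2q^{-1/3}$. For large $q$ this exceeds $-\ln2+\beta$.

Take any compact box containing the points just chosen, one for each good or bad basin. On its intersection with the closure of such a basin, $E$ attains a maximum. This cannot lie on the basin's boundary, so it is a local maximum on the box. This proves (d) and completes the proof of Theorem 2. ∎

### 5.3 Other model selection criteria

The bounds on test error hold for arbitrary training points. They therefore apply to ordinary independent samples, and to criteria not considered above. Test error is meant in the sense of Sec. 3.1.

**Corollary 1.** *Fix $0<\delta<1/4$. Unless ${\rm NP}={\rm RP}$, no randomized polynomial-time rule for choosing $\lambda$ from $n$ independent examples achieves expected test error at most $1/2-\delta$ whenever some fixed $\lambda$ achieves at most $n^{\delta-1}$.*

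*Proof.* Apply the rule to a sample from the population of Theorem 1, and accept if its output has $\bar\phi(w)>\delta/2$. This never happens if at most a fraction $\gamma$ of the edges is satisfiable.

For a fully satisfiable instance, (12) shows that the rule's guarantee applies. Proposition 1 gives $\epsilon\ge(1-\bar\phi-\delta/2)/2$, so $\langle\bar\phi\rangle\ge3\delta/2$. Acceptance then has probability at least $\delta$, which can be amplified by repetition. ∎

**Corollary 2.** *Draw $n$ independent examples from the population of Theorem 2, with $q\ge2/\delta^2$, and fix a box as in (d). With probability at least $1-\delta$, every continuous criterion that differs from the test error by less than $1/4-\delta$ throughout the box has at least $2^{c_\delta d-1}$ local minima in distinct basins.*

*Proof.* By (12) and Markov's inequality, the expected fraction of good basins with $\epsilon(\lambda_A)>\delta$ is at most $\delta/2$. With probability at least $1-\delta$, this fraction is at most one half. In each remaining good basin the criterion is below $1/4$ at $\lambda_A$. By Proposition 1, it exceeds $1/4$ on the boundary. Compactness gives a local minimum in each. ∎

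### 5.4 Precision, likelihoods and kernels

Coordinates with $O(n)$ bits were used to cover very large values of $C$ and $k_0$. If one imposes $C,k_0\le n$, then $\tau=n^{-10}$ suffices, with rounding errors of size $n^{-2}k_0$ in the definition of $\epsilon$.

Only the treatment of fused pairs in the evidence needs a different argument. The function $G$ is now $n^{3/2}$-Lipschitz. Outside an event of probability at most $ne^{-n}=o(2^{-n})$, all fused pairs have $|g_+-g_-|\le2\sqrt{n\tau}$ and hence $\Delta\le2n^{-3}$. Their factors then multiply to at most $(1+o(1))4^{-n_{\rm f}}$, and (8) follows as before. The error terms in the other bounds remain $o(1/n)$. After division by $\sigma$, all coordinates are polynomially bounded integers. This restricted version of Theorem 1 thus gives *strong* NP-hardness.

The proof of (8) used only monotonicity and subnormalization of the likelihood. It therefore covers logistic and probit Gaussian process classifiers. For these, the evidence bound in Proposition 2 follows by taking amplitude $k_0=m^2$ and requiring $y\theta\in[m,2m]$ on each cell. The evidence gap of Theorem 1 and the good basins of Theorem 2 carry over.

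Finally, one may replace $(x^a-x'^a)^2$ by $|x^a-x'^a|$ in the kernel. The triangle inequality and all distance estimates in Sec. 4 remain valid. Both theorems hence hold for the Laplace kernel as well, despite its favourable behaviour for the structured signals of [7].

## 6 Conclusion

We have shown that the multiple optima observed by Gold and Sollich can be exponentially numerous and separated by barriers at chance level. Computing the evidence exactly removes neither these barriers nor the poor optima. Optimizing the evidence, the GACV or the span estimate is NP-hard with essentially the largest possible gap. The corollaries give a negative worst-case answer to the search for a cheap and reliable criterion. Any criterion that tracks the test error inherits its basins, and no efficient rule is guaranteed to find a good one unless ${\rm NP}={\rm RP}$.

These are worst-case results for many independent length scales, and they do not contradict the good performance of evidence maximization on the benchmarks of [1]. The results for the specific criteria use training sets of matched pairs. Only the corollaries concern independent samples, and all statements about misclassification rates use the rounding convention of Sec. 3.1.

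It would be interesting to remove that convention and the condition $Ck_0\le2^n$ for the span estimate. Another open problem is to find natural assumptions on the data under which every local maximum of the evidence generalizes well. Theorem 2 shows that some assumption is necessary.

## References

[1] C. Gold and P. Sollich. Model selection for support vector machine classification. arXiv:cond-mat/0203334, 2002.

[2] P. Sollich. Bayesian methods for support vector machines: evidence and predictive class probabilities. *Machine Learning* 46, 2002.

[3] G. Wahba. Support vector machines, reproducing kernel Hilbert spaces and the randomized GACV. In *Advances in Kernel Methods*, MIT Press, 1999.

[4] O. Chapelle, V. Vapnik, O. Bousquet and S. Mukherjee. Choosing multiple parameters for support vector machines. *Machine Learning* 46, 2002.

[5] J. J. Warnes and B. D. Ripley. Problems with likelihood estimation of covariance functions of spatial Gaussian processes. *Biometrika* 74, 1987.

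[6] W. T. Stephenson, Z. Frangella, M. Udell and T. Broderick. Can we globally optimize cross-validation loss? Quasiconvexity in ridge regression. arXiv:2107.09194, 2021.

[7] F. Ruan, K. Liu and M. I. Jordan. Taming nonconvexity in kernel feature selection: favorable properties of the Laplace kernel. arXiv:2106.09387, 2021.

[8] W.-T. Tang, M. Muthyala and J. A. Paulson. Isotropic Gaussian processes improve vanilla Bayesian optimization in high dimensions. arXiv:2610.05780, 2026.

[9] P. Auer, M. Herbster and M. K. Warmuth. Exponentially many local minima for single neurons. *Advances in Neural Information Processing Systems* 8, 1996.

[10] S. Davies and S. Russell. NP-completeness of searches for smallest possible feature sets. *AAAI Fall Symposium on Relevance*, 1994.

[11] E. Grigorescu, B. Juba, K. Wimmer and N. Xie. Hardness of maximum likelihood learning of DPPs. arXiv:2205.12377, 2022.

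[12] S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. *Journal of the ACM* 45, 1998.

[13] R. Raz. A parallel repetition theorem. *SIAM Journal on Computing* 27, 1998.

[14] R. G. Gallager. *Low-Density Parity-Check Codes*. MIT Press, 1963.

[15] U. Feige, S. Goldwasser, L. Lovász, S. Safra and M. Szegedy. Interactive proofs and the hardness of approximating cliques. *Journal of the ACM* 43, 1996.
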